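\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\cH}{\mathcal H}
\newcommand{\eps}{\varepsilon}
\newcommand{\Text}{T_{\rm ext}}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Cap}{cap}
\let\Cap\relax
\DeclareMathOperator{\pcap}{cap}

\title{Sharp extinction time estimates for crystalline mean curvature flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove sharp upper bounds for the extinction time of the anisotropic mean curvature flow $V=-\phi(\nu)\kappa_\phi$ in $\R^{n+1}$, for an arbitrary norm $\phi$, smooth or crystalline. Let $W$ be the Wulff shape and $P$ the anisotropic perimeter. For every $\phi$-mean convex open set $E$, and for every bounded open set $\Omega$ of finite perimeter,
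\[
\Text(E)\le\frac1{2n}\left(\frac{|E|}{|W|}\right)^{\frac2{n+1}},
\qquad
\Text(\Omega)\le\frac1{2n}\left(\frac{P(\Omega)}{P(W)}\right)^{\frac2n}.
\]
Wulff shapes are the only extremals of the second inequality, and also of the first when $n\ge2$. We also obtain sharp $L^p$-estimates for the arrival time and a sharp decay estimate for the perimeter of the outward minimizing hull. The proofs need no regularity theory for the flow.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Let $\phi$ be a norm on $\R^{n+1}$, $n\ge1$, let $\phi^\circ$ be the dual norm, and let $W=\{\phi^\circ\le1\}$ be the Wulff shape. The anisotropic perimeter
\[
P(E)=\int_{\partial^*E}\phi(\nu_E)\,d\cH^n
\]
models the surface energy of a crystal. With the natural mobility, its gradient flow is
\begin{equation}\label{flow}
V=-\phi(\nu)\,\kappa_\phi ,
\end{equation}
where $V$ is the outward normal velocity and $\kappa_\phi$ is the first variation of $P$. The sets $\sqrt{R^2-2nt}\,W$ solve \eqref{flow}. When $W$ is a polytope, \eqref{flow} is the crystalline flow of Angenent--Gurtin \cite{AG89} and Taylor \cite{Tay91}, and $\kappa_\phi$ is a nonlocal quantity. For smooth norms, weak solutions are provided by the level set method \cite{CGG91,ES91}. Well-posedness in all dimensions was proved by Chambolle, Morini and Ponsiglione \cite{CMP17} for every norm, and by Giga and Po\v z\'ar \cite{GP18} for polytopes; see \cite{CMNP19} for other mobilities.

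Every bounded set disappears in finite time under \eqref{flow}, by comparison with a circumscribed Wulff shape. This bound is poor for long or thin sets, and one would like to estimate the lifespan by the energy or the mass of the crystal. We first recall what is known for the Euclidean norm. Giga and Yama-uchi \cite{GY93} gave a sharp lower bound for the extinction time. Evans and Spruck \cite{ES92} bounded it from above by a multiple of $P(\Omega)^{2/n}$. The optimal constant was found by Brandolini, Cicalese, Nitsch and Trombetti \cite{BCNT07} for mean convex flows that remain smooth. Recently, Choi, Du, Park and Youn \cite{CDPY26} proved
\begin{equation}\label{euclid}
\Text(\Omega)\le\frac1{2n}\left(\frac{P(\Omega)}{|\mathbb S^n|}\right)^{\frac2n}
\end{equation}
for the level set flow and for the Brakke flows of any smooth bounded domain. They pass to the outward minimizing hull and establish Minkowski's inequality on almost every time slice.

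The proof of \eqref{euclid} depends on Brakke's regularity theorem, on White's partial regularity for mean convex flows, and on a pointwise bound for the second fundamental form. These tools are not available for a general norm. Moreover, the anisotropic Minkowski inequalities of Della Pietra, Gavitone and Xia \cite{DGX23} and of Xia and Yin \cite{XY22} concern smooth norms and smooth sets. The question is therefore whether the Wulff shape has the longest lifespan for every norm, and in particular for crystalline ones.

\subsection{Main results}
We answer this question affirmatively, and show that for mean convex sets the volume alone controls the lifespan.

For a compact set $K$, let $K_t$ be the level set flow of \cite{CMP17}. For a bounded open set $\Omega$, let $\Omega_t$ be the union of the sets $K_t$ over all compact $K\subset\Omega$. In both cases $\Text$ is the supremum of the times at which the flow is nonempty. Mean convexity is understood variationally, as in \cite{DL20,CN22}.

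\begin{definition}
A bounded open set $E$ of finite perimeter is \emph{mean convex in} an open set $U\supset\overline E$ if $P(E)\le P(G)$ for every bounded measurable $G$ with $E\subset G\subset U$. It is \emph{mean convex} if this holds for some $U$, and \emph{outward minimizing} if it holds for $U=\R^{n+1}$.
\end{definition}

Convex sets are outward minimizing. If $\phi$ is smooth and elliptic, every smooth domain with $\kappa_\phi>0$ is mean convex, although it need not be outward minimizing.

\begin{theorem}[Optimal volume estimates]\label{thmA}
Let $E$ be a nonempty mean convex set, let $|E|=|rW|$, and let $u(x)=\sup(\{0\}\cup\{t:x\in E_t\})$ be the arrival time. Then
\begin{equation}\label{A1}
\Text(E)\le\frac{r^2}{2n},
\qquad
|\{u>t\}|\le|W|\,(r^2-2nt)_+^{\frac{n+1}2}\quad(t\ge0).
\end{equation}
Consequently, with $\mathrm B$ the Beta function,
\begin{equation}\label{A2}
\int u^p\,dx\le p\,\mathrm B\Bigl(p,\frac{n+3}2\Bigr)\,|E|\Bigl(\frac{r^2}{2n}\Bigr)^p\qquad(p>0).
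\end{equation}
All these are equalities for $E=\Int(rW)$. If $n\ge2$ and $\Text(E)=r^2/2n$, then $E$ is a translate of $rW$ up to a null set.
\end{theorem}

\begin{remark}
Mean convexity is needed: a thin shell $\Int W\setminus(1-\eps)W$ survives as long as $W$. The restriction $n\ge2$ is also needed, since all convex domains in the Euclidean plane lose area at the rate $2\pi$. By Wulff's inequality, \eqref{A1} is stronger than the corresponding bound by the perimeter. We have not found it in the literature for weak flows, even for the Euclidean norm.
\end{remark}

\begin{theorem}[Optimal perimeter estimate]\label{thmB}
Let $\Omega$ be a nonempty bounded open set of finite perimeter, and let $P(\Omega)=P(RW)$. Then
\begin{equation}\label{B1}
\Text(\Omega)\le\frac{R^2}{2n}.
\end{equation}
Equality holds for $\Omega=\Int(RW)$, and it can hold only if $\Omega$ is a translate of $RW$ up to a null set. Moreover, if $\Omega^*$ is an outward minimizing hull of $\Omega$ and $|\Omega^*|=|rW|$, then
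\begin{equation}\label{B2}
\inf_{x}\frac{|\Omega^*\triangle(x+rW)|}{|\Omega^*|}\le C(n)\left(1-\frac{2n\,\Text(\Omega)}{R^2}\right)^{\frac12}.
\end{equation}
\end{theorem}

Our last result concerns arbitrary compact sets. For a bounded measurable set $S$, define the hull perimeter and two radii by
\[
P^*(S)=\inf\{P(G):G\supset S\text{ bounded and open}\},\quad
R(S)=\Bigl(\frac{P^*(S)}{P(W)}\Bigr)^{\frac1n},\quad
r(S)=\Bigl(\frac{|S|}{|W|}\Bigr)^{\frac1{n+1}}.
\]

\begin{theorem}[Optimal decay of the hull perimeter]\label{thmC}
For every nonempty compact set $K$ we have $\Text(K)\le R(K)^2/2n$ and
\begin{equation}\label{C1}
P^*(K_t)\le P(W)\,\bigl(R(K)^2-2nt\bigr)_+^{\frac n2}\qquad(t\ge0).
\end{equation}
In particular, $\int_0^\infty P^*(K_t)\,dt\le P(W)R(K)^{n+2}/(n(n+2))$. Equality holds throughout for Wulff shapes.
\end{theorem}

\begin{remark}
If $\Omega$ is a Lipschitz domain, then $P^*(\overline\Omega)\le P(\Omega)$, as one sees by moving $\Omega$ along a smooth outward transversal vector field. Thus \eqref{B1} also holds for the flow of $\overline\Omega$. For the Euclidean norm this is the level set case of \eqref{euclid}.
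\end{remark}

\subsection{Proof strategy}
Suppose first that the norm and the flow are smooth and that $\kappa_\phi>0$. The anisotropic Minkowski inequality bounds $\int\kappa_\phi\phi(\nu)$ from below by $nP(W)R(E_t)^{n-1}$. Since $R\ge r$ and $P(W)=(n+1)|W|$, we get
\begin{equation}\label{toy}
-\frac d{dt}|E_t|=\int_{\partial E_t}\kappa_\phi\,\phi(\nu)\,d\cH^n\ge n(n+1)|W|\,r(E_t)^{n-1}.
\end{equation}
This says that $r(E_t)^2+2nt$ is nonincreasing, which gives \eqref{A1}.

For a general norm, neither step of \eqref{toy} has a direct meaning. We replace the flow by the minimizing movement scheme of Almgren, Taylor and Wang \cite{ATW93} and of Luckhaus and Sturzenhecker \cite{LS95}. We replace Minkowski's inequality by its integrated form $R(K+sW)\ge R(K)+s$, which involves no curvature and survives approximation of the norm.

The main point is to combine the two without loss. Let $F$ be obtained from $E$ by one step of length $\tau$. The outer parallel sets of $F$ are hard to control, but the inner ones are admissible competitors in the scheme. Comparing $F$ with them, we prove
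\[
|E\setminus F|\ge\tau\,nP(W)R(F)^{n-1}.
\]
This is \eqref{toy} with the sharp constant and no error term.

The reduction of Theorem \ref{thmB} to an outward minimizing hull, and the differential inequality for the perimeter that we discretize in Theorem \ref{thmC}, appear in the Euclidean case in \cite{CDPY26}.

\subsection{Outline of proof}
Section \ref{prelim} collects facts about hulls and about the scheme. Section \ref{secBM} proves the inequality $R(K+sW)\ge R(K)+s$. Section \ref{secstep} estimates the volume and the perimeter lost in one step. Section \ref{secmain} proves the theorems and lists some remaining problems.

\section{Preliminaries}\label{prelim}

We write $N=n+1$, and we refer to \cite{Mag12} for sets of finite perimeter. The perimeter is lower semicontinuous and submodular:
\begin{equation}\label{submod}
P(F\cup G)+P(F\cap G)\le P(F)+P(G).
\end{equation}
Hence $E$ is mean convex in $U$ if and only if
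\begin{equation}\label{mc}
P(G\cap E)\le P(G)\qquad\text{for all bounded measurable }G\subset U .
\end{equation}
Wulff's inequality states that $P(G)\ge P(W)r(G)^n$. Equality holds only for translates of dilates of $W$, up to null sets \cite{Tay78,FM91}. It gives $r(S)\le R(S)$ and $P^*(W)=P(W)$.

If $K$ is compact, the coarea formula and mollification give
\begin{equation}\label{cap1}
P^*(K)=\inf\Bigl\{\int\phi(\nabla f)\,dx:\ f\ge1\text{ on }K\Bigr\},
\end{equation}
where $f$ may range over smooth or over Lipschitz functions with compact support.

\begin{lemma}\label{hull}
Every bounded open set $\Omega$ has an outward minimizing hull, that is, a bounded open set $\Omega^*\supset\Omega$ of least perimeter among bounded measurable supersets of $\Omega$. Any such set is outward minimizing.
\end{lemma}

\begin{proof}
Intersecting with a large convex set does not increase the perimeter. So a measurable minimizer $F$ exists by compactness. Fix $x$ and put $m(s)=|B_s(x)\setminus F|$. The inequality $P(F)\le P(F\cup B_s(x))$ and the isoperimetric inequality give $m^{n/N}\le Cm'$ for a.e.\ $s$. Thus either $m(s)=0$ for some $s>0$, or $m(s)\ge cs^N$ for all $s$. It follows that the points of density one of $F$ form an open set, which we take as $\Omega^*$. The last assertion is clear.
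\end{proof}

For a nonempty bounded open set $E$, let
\[
\rho_E(x)=\inf_{y\notin E}\phi^\circ(x-y),\qquad d_E(x)=\inf_{y\in E}\phi^\circ(x-y)-\rho_E(x).
\]
Then $\phi(\nabla\rho_E)=1$ a.e.\ in $E$. One step of the scheme minimizes
\begin{equation}\label{ATW}
F\longmapsto P(F)+\frac1\tau\int_Fd_E\,dx .
\end{equation}
The following facts are standard consequences of \eqref{submod} and the density estimates for minimizers.

\begin{lemma}[\cite{ATW93,LS95,Cha04,CN22}]\label{scheme}
The functional \eqref{ATW} has a smallest minimizer. It agrees up to a null set with an open set $T_\tau E$ that has Lebesgue null boundary and equals the interior of its closure. Moreover $T_\tau E\subset E+C_0\sqrt\tau\,W$, where $C_0$ depends only on $n$ and $\phi$.
\end{lemma}

We set $T_\tau\emptyset=\emptyset$ and $E^h(t)=(T_h)^{\lfloor t/h\rfloor}E$. Apart from translation invariance and the explicit Wulff solutions, we use the flow only through the next statement.

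\begin{proposition}[\cite{CMP17}]\label{CMP}
Let $E$ be bounded and open, and let $K\subset E$ be compact. There is $\delta>0$ such that, for each $t\ge0$, we have $K_t+\delta W\subset E^h(t)$ for all sufficiently small $h$.
\end{proposition}

Let us indicate how this is read off from \cite{CMP17}. There the scheme is run on closed sets. One solves $w-h\operatorname{div}z=d$ with $z\in\partial\phi(\nabla w)$ and takes $\{w\le0\}$, while $\{w<0\}$ is the smallest minimizer of \eqref{ATW}. Start that scheme from a compact set $C\subset E$ with $K\subset\Int C$. The map $d\mapsto w$ preserves order and commutes with translations and with adding constants. Hence the closed sets stay inside $E^h(t)$.

By the convergence theorem of \cite{CMP17}, every sequence $h\to0$ has a subsequence along which the complements of the discrete space-time tracks converge in the Kuratowski sense. The limit is the complement of an open subsolution $A$ with initial datum $\Int C$. By the comparison principle of \cite{CMP17}, the $\phi^\circ$-distance from $K_t$ to $\R^N\setminus A_t$ is at least its initial value. Any smaller positive number serves as $\delta$.

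\section{A Brunn--Minkowski inequality for the hull perimeter}\label{secBM}

\begin{proposition}\label{BM}
For every nonempty compact set $K$ and every $s>0$,
\[
R(K+sW)\ge R(K)+s .
\]
\end{proposition}

We obtain this as the limit $p\downarrow1$ of an inequality for $p$-capacity. The method of adding level sets of capacitary potentials is due to Borell \cite{Bor83} and to Colesanti and Salani \cite{CS03}, for convex bodies. Anisotropic capacities of convex sets are treated in \cite{AGHLV22}, and Akman \cite{Akm26} proved the Euclidean inequality for arbitrary compact sets. The passage to $p=1$ follows \cite{AFM22}. We need anisotropy and nonconvex sets together, so we give a full proof.

Until the last paragraph of this section, assume that $W$ is smooth with positive curvature. Fix $1<p<3/2$ and put $\alpha=(N-p)/(p-1)$. Let
\[
\pcap_p(K)=\inf\Bigl\{\int\phi(\nabla f)^p:\ f\in C_c^\infty,\ f\ge1\text{ on }K\Bigr\},
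\qquad
R_p(K)=\Bigl(\frac{\pcap_p(K)}{\pcap_p(W)}\Bigr)^{\frac1{N-p}} .
\]
We call $K$ \emph{smooth} if it is the closure of a nonempty bounded open set with smooth boundary. Its capacitary potential $v$ is continuous, satisfies $0<v\le1$, equals $1$ on $K$ and tends to $0$ at infinity. Off $K$ it solves
\begin{equation}\label{plap}
\operatorname{div}\bigl(\phi(\nabla v)^{p-1}D\phi(\nabla v)\bigr)=0 .
\end{equation}
Solutions of \eqref{plap} obey the comparison principle and interior $C^{1,\beta}$ estimates, and they are smooth where the gradient does not vanish \cite{HKM93,Tol84}. The function $b=(\phi^\circ)^{-\alpha}$ solves \eqref{plap} away from the origin.

Put $\psi=v^{-1/\alpha}\ge1$. Since $(\alpha+1)(p-1)=n$, equation \eqref{plap} becomes, where $\nabla\psi\ne0$,
\begin{equation}\label{psi}
\tr\bigl(\mathsf A(\nabla\psi)D^2\psi\bigr)=\frac{n\,\phi(\nabla\psi)^2}{\psi},
\qquad \mathsf A=(p-1)D\phi\otimes D\phi+\phi\,D^2\phi .
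\end{equation}
The matrix $\mathsf A$ is positive definite and $0$-homogeneous, and $\mathsf A(\xi)\xi\cdot\xi=(p-1)\phi(\xi)^2$. The function $\phi^\circ$ also solves \eqref{psi}.

\begin{lemma}[cf.\ \cite{KV86}]\label{asym}
If $K$ is smooth, then $\psi(x)/\phi^\circ(x)\to1/R_p(K)$ as $|x|\to\infty$.
\end{lemma}

\begin{proof}
By comparison, $v/b$ lies between two positive constants near infinity, and $\max_{\partial(\ell W)}v/b$ is nonincreasing for large $\ell$. Let $c>0$ be its limit.

Any sequence $\ell\to\infty$ has a subsequence along which $\ell^\alpha v(\ell x)$ converges in $C^1_{\rm loc}(\R^N\setminus\{0\})$. The limit $v_\infty$ solves \eqref{plap} and satisfies $v_\infty\le cb$, with equality somewhere on $\partial W$. At a contact point $\nabla v_\infty=c\nabla b\ne0$, so the strong maximum principle applies nearby. Hence the contact set is open and closed, and $v_\infty=cb$. Thus $v/b\to c$.

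Finally, $\pcap_p(\{v\ge t\})=t^{1-p}\pcap_p(K)$ for $0<t<1$. As $t\to0$, this set lies between the sets $(1\pm o(1))(c/t)^{1/\alpha}W$. Therefore $c=R_p(K)^\alpha$.
\end{proof}

\begin{lemma}\label{twopoint}
Let $K,K'$ be smooth with $K+sW\subset K'$, and let $\psi,\psi'$ be the associated functions. Then
\begin{equation}\label{tp}
\psi'(x+s\omega)\le\max\{\psi(x),\phi^\circ(\omega)\}\qquad\text{for all }x,\omega\in\R^N .
\end{equation}
\end{lemma}

\begin{proof}
Fix $0<\delta<1$ and set $\chi=\psi'/(1+\delta\psi')$, so that $\chi<\min\{\psi',1/\delta\}$. At points outside $K'$ where $\nabla\chi\ne0$, equation \eqref{psi} gives
\begin{equation}\label{strict}
\tr\bigl(\mathsf A(\nabla\chi)D^2\chi\bigr)-\frac{n\,\phi(\nabla\chi)^2}{\chi}
=\delta(1+\delta\psi')\bigl(n-2(p-1)\bigr)\phi(\nabla\chi)^2>0 .
\end{equation}
It suffices to prove that, for every $\sigma\in[0,s]$,
\begin{equation}\label{tpd}
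\chi(x+\sigma\omega)<\max\{\psi(x),\phi^\circ(\omega)\}\qquad\text{for all }x,\omega .
\end{equation}
If $\phi^\circ(\omega)\le1$, then $K\subset K'-\sigma\omega$. Comparison then gives $\psi'(x+\sigma\omega)\le\psi(x)$, and \eqref{tpd} holds at $(x,\omega)$. Similarly, \eqref{tpd} holds for $\sigma=0$. Also, it can fail only on the compact set where its right side is at most $1/\delta$.

Suppose the claim is false. Then there is a first $\sigma\in(0,s]$ at which \eqref{tpd} fails. For this $\sigma$ the weak inequality holds everywhere, with equality at some $(x,\omega)$. Write $y=x+\sigma\omega$ and $\theta=\chi(y)$. Then $\theta\ge\phi^\circ(\omega)>1$.

Applying \eqref{tpd} with parameters smaller than $\sigma$, we find
\begin{equation}\label{balls}
\chi<\theta\ \text{ on }\Int(x+\sigma\theta W),\qquad
\psi>\theta\ \text{ on }\Int(y-\sigma\theta W).
\end{equation}
The first relation forces $\phi^\circ(\omega)=\theta$, and then the second forces $\psi(x)=\theta$. In particular $x\notin K$ and $y\notin K'$.

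Inside each set in \eqref{balls}, take a small Wulff shape tangent to it at $y$, respectively at $x$. On an annulus in it, compare the potential with an affine function of a translate of $b$. This is Hopf's argument, and it gives $\nabla\chi(y)\ne0$ and $\nabla\psi(x)\ne0$. So $\chi$ is smooth near $y$ and $\psi$ is smooth near $x$. By \eqref{balls},
\[
\nabla\chi(y)=q\,\xi,\qquad\nabla\psi(x)=q_0\,\xi,\qquad \xi:=D\phi^\circ(\omega),
\]
with $q,q_0>0$ and $\phi(\xi)=1$.

Choose $z$ with $\xi\cdot z=1$. For $e\in\R^N$, put
\[
x_\eps=x+\frac{\eps}{q_0}e-\frac{\eps^2}{2q_0^3}D^2\psi(x)(e,e)\,z,
\qquad
\omega_\eps=\omega+\eps e-\frac{\eps^2}2D^2\phi^\circ(\omega)(e,e)\,z .
\]
Both $\psi(x_\eps)$ and $\phi^\circ(\omega_\eps)$ equal $\theta+\eps\,\xi\cdot e+o(\eps^2)$. Hence
\[
\chi(x_\eps+\sigma\omega_\eps)\le\theta+\eps\,\xi\cdot e+o(\eps^2).
\]
The terms of first and second order give
\[
\frac1q=\frac1{q_0}+\sigma,\qquad
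\frac{D^2\chi(y)}{q^3}\le\frac{D^2\psi(x)}{q_0^3}+\sigma D^2\phi^\circ(\omega).
\]
Take the trace against $\mathsf A(\xi)$, and use \eqref{psi} for $\psi$ and for $\phi^\circ$. This yields
\[
\frac{\tr(\mathsf A(\xi)D^2\chi(y))}{q^3}\le\frac n\theta\Bigl(\frac1{q_0}+\sigma\Bigr)=\frac n{\theta q},
\]
which contradicts \eqref{strict}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{BM}]
Let $K,K'$ be as in Lemma \ref{twopoint}. In \eqref{tp}, take $x=\theta R_p(K)w$ and $\omega=\theta w$ with $w\in\partial W$. Letting $\theta\to\infty$ and using Lemma \ref{asym}, we get
\begin{equation}\label{BMp}
R_p(K')\ge R_p(K)+s .
\end{equation}

Next we show that $\pcap_p(L)\to P^*(L)$ as $p\downarrow1$, for every compact $L$. A fixed test function in \eqref{cap1} gives $\limsup\pcap_p(L)\le P^*(L)$. Conversely, let $f$ be admissible for $\pcap_p(L)$, and let $\gamma=1+N(p-1)/(N-p)$. Use $f_+^\gamma$ in \eqref{cap1}. The inequalities of H\"older and Sobolev give
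\[
P^*(L)\le\gamma\,\|f\|_{Np/(N-p)}^{\gamma-1}\|\phi(\nabla f)\|_p\le\gamma\,C^{\gamma-1}\|\phi(\nabla f)\|_p^\gamma ,
\]
with $C$ independent of $p$. Since $\gamma\to1$, the claim follows. Thus \eqref{BMp} gives $R(K')\ge R(K)+s$.

Now let $K$ be any nonempty compact set, and let $G\supset K+sW$ be bounded and open. There are smooth sets $K_1\supset K$ and $K'$ with $K_1+sW\subset K'\subset G$. Then $(P(G)/P(W))^{1/n}\ge R(K')\ge R(K)+s$. Taking the infimum over $G$ proves the proposition for smooth $W$.

For a general $W$, choose smooth symmetric bodies $W_j$ of positive curvature with $W_j\subset W\subset(1+1/j)W_j$. The corresponding radii $R^{(j)}$ converge to $R$ on every compact set, and
\[
R^{(j)}(K+sW)\ge R^{(j)}(K+sW_j)\ge R^{(j)}(K)+s .
\]
Let $j\to\infty$.
\end{proof}

\section{One-step analysis of the minimizing movement scheme}\label{secstep}

From now on $\phi$ is an arbitrary norm. In this section $E$ is nonempty and mean convex in $U$, and $\tau>0$ satisfies $\overline E+C_0\sqrt\tau\,W\subset U$. We write
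\[
F=T_\tau E,\qquad F_s=\{\rho_F\ge s\}\quad(s>0).
\]
The first two assertions of the next lemma are known; see \cite{DL20,CN22}.

\begin{lemma}\label{pres}
We have $F\subset E$ up to a null set, and $F$ is mean convex in $U$. If $\overline E+sW\subset U$, then
\begin{equation}\label{inner}
P(G\cap F_s)\le P(G)\qquad\text{for all measurable }G\subset E .
\end{equation}
\end{lemma}

\begin{proof}
By Lemma \ref{scheme}, $F\subset U$, so $P(F\cap E)\le P(F)$. Since $d_E\ge0$ off $E$, the set $F\cap E$ also minimizes \eqref{ATW}. As $F$ is the smallest minimizer, $F\subset E$ up to a null set.

Let $G\subset U$ be bounded, and put $G'=G\cap E$. Since $d_E\le0$ on $G'$, minimality gives $P(F)\le P(F\cup G')$. Hence, by \eqref{submod} and \eqref{mc},
\[
P(G\cap F)=P(G'\cap F)\le P(G')\le P(G).
\]
So $F$ is mean convex in $U$.

Let $\{w_j\}$ be dense in $W$. Because $F=\Int\overline F$, we have
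\[
F_s=\{x:x+sW\subset\overline F\}=\bigcap_j(\overline F-sw_j).
\]
Each $F-sw_j$ is mean convex in $U-sw_j\supset E$, and it differs from its closure by a null set. Intersecting $G$ with these sets one at a time never increases its perimeter. Lower semicontinuity gives \eqref{inner}.
\end{proof}

\begin{lemma}\label{layer}
Let $S\subset E$ have finite perimeter, and suppose that $P(S)\le P(S\cup G)$ for all measurable $G\subset E$. Then
\[
\int_{\partial^*S}\rho_E\,\phi(\nu_S)\,d\cH^n\le|E\setminus S|,
\qquad
\int_{\partial^*S}\rho_E^2\,\phi(\nu_S)\,d\cH^n\le2\int_{E\setminus S}\rho_E\,dx .
\]
\end{lemma}

\begin{proof}
For a.e.\ $t>0$, the set $G=\{\rho_E>t\}$ has finite perimeter and $\cH^n(\partial^*S\cap\{\rho_E=t\})=0$. Let $S^{(0)}$ be the set of points where $S$ has density zero. For such $t$, \cite[Theorem 16.3]{Mag12} gives
\[
P(S\cup G)=P(S;\{\rho_E<t\})+P(G;S^{(0)}).
\]
Therefore $P(S;\{\rho_E>t\})\le P(\{\rho_E>t\};S^{(0)})$. Integrate this against $dt$ and against $2t\,dt$. The coarea formula and $\phi(\nabla\rho_E)=1$ give the two inequalities.
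\end{proof}

\begin{proposition}[Discrete Minkowski inequality]\label{step}
Suppose that $F\ne\emptyset$, and put $M=nP(W)R(F)^{n-1}$. Then
\begin{align}
|E\setminus F|&\ge\tau M,\label{s1}\\
2P(F)\int_{E\setminus F}\rho_E\,dx&\ge\tau^2M^2 .\label{s2}
\end{align}
\end{proposition}

\begin{proof}
Let $s>0$ be so small that $F_s\ne\emptyset$ and $\overline E+sW\subset U$. The set $F_s$ is compact, and $F_s+s'W\subset F$ for every $s'<s$. By Proposition \ref{BM},
\begin{equation}\label{s3}
R(F_s)\le R(F)-s .
\end{equation}

Let $G\supset F_s$ be bounded and open. Comparing $F$ with $F\cap G$ in \eqref{ATW}, and using \eqref{submod}, we get
\[
P^*(F)\le P(F\cup G)\le P(G)+P(F)-P(F\cap G)\le P(G)+\frac1\tau\int_{F\setminus F_s}\rho_E\,dx .
\]
Take the infimum over $G$. With \eqref{s3} and the coarea formula for $\rho_F$, this gives
\begin{equation}\label{s4}
\tau P(W)\bigl(R(F)^n-(R(F)-s)^n\bigr)\le\int_{F\setminus F_s}\rho_E\,dx=\int_0^sI(\sigma)\,d\sigma,
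\end{equation}
where $I(\sigma)=\int_{\partial^*F_\sigma}\rho_E\,\phi(\nu)\,d\cH^n$.

Let $0<\sigma\le s$. Applying \eqref{inner} to $F$ shows that $P(F_\sigma)\le P(F)$. Applying it to $F_\sigma\cup G$ shows that $S=F_\sigma$ satisfies the hypothesis of Lemma \ref{layer}. That lemma and the Cauchy--Schwarz inequality yield
\[
I(\sigma)\le|E\setminus F_s|,\qquad
I(\sigma)^2\le2P(F)\int_{E\setminus F_s}\rho_E\,dx .
\]
Insert each bound in \eqref{s4}, divide by $s$, and let $s\downarrow0$. Since $F_s$ increases to $F$, we obtain \eqref{s1} and \eqref{s2}.
\end{proof}

\begin{proposition}\label{radii}
We have
\begin{equation}\label{r1}
r(E)^N-r(F)^N\ge Nn\tau\,\frac{r(F)^N}{r(E)^2}.
\end{equation}
If $E$ is outward minimizing, then also
\begin{equation}\label{r2}
R(E)^n-R(F)^n\ge n^2\tau\,\frac{R(F)^n}{R(E)^2}.
\end{equation}
\end{proposition}

\begin{proof}
We may assume that $F\ne\emptyset$. Inequality \eqref{r1} follows from \eqref{s1}, because $P(W)=N|W|$ and $R(F)^{n-1}\ge r(F)^{n-1}\ge r(F)^N/r(E)^2$.

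For \eqref{r2} we use De Giorgi's variational interpolation; see \cite{AGS08}. For $0<\sigma\le\tau$, the set $T_\sigma E$ is outward minimizing by Lemma \ref{pres}, so its perimeter equals its hull perimeter. Put
\[
P_\sigma=P(T_\sigma E),\qquad D_\sigma=\int_{E\setminus T_\sigma E}\rho_E\,dx,\qquad J(\sigma)=P_\sigma+\frac{D_\sigma}\sigma .
\]
Then $J(\sigma)$ is the minimum of $P(G)+\sigma^{-1}\int_{E\setminus G}\rho_E$ over $G\subset E$. In particular $J(\sigma)\le P(E)$. Using the minimizers for $\sigma<\sigma'$ as competitors for each other, we get
\[
P_{\sigma'}\le P_\sigma,\qquad J(\sigma)-J(\sigma')\ge\Bigl(\frac1\sigma-\frac1{\sigma'}\Bigr)D_\sigma .
\]
So $J$ is nonincreasing, with $-J'\ge D_\sigma/\sigma^2$ a.e. Hence
\begin{equation}\label{DG}
P(E)-P(F)\ge\frac{D_\tau}\tau+\int_0^\tau\frac{D_\sigma}{\sigma^2}\,d\sigma .
\end{equation}
We also have $0<R(F)\le R(T_\sigma E)\le R(E)$. Therefore \eqref{s2} gives
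\[
\frac{2D_\sigma}{\sigma^2}\ge n^2P(W)R(T_\sigma E)^{n-2}\ge n^2P(W)\frac{R(F)^n}{R(E)^2}.
\]
Substituting this in \eqref{DG} proves \eqref{r2}.
\end{proof}

\section{Proof of the main results}\label{secmain}

We first pass to the limit in Proposition \ref{radii}.

\begin{proposition}\label{limit}
Let $E$ be mean convex, and let $0\le t\le t'$. As $h\to0$,
\begin{equation}\label{lim}
r(E^h(t'))^2\le\bigl(r(E^h(t))^2-2n(t'-t)\bigr)_++o(1).
\end{equation}
If $E$ is outward minimizing, the same holds with $R$ in place of $r$.
\end{proposition}

\begin{proof}
Let $E$ be mean convex in $U$, and let $h$ satisfy $\overline E+C_0\sqrt h\,W\subset U$. By Lemma \ref{pres}, the sets $E_k=(T_h)^kE$ decrease up to null sets and are mean convex in $U$. So Proposition \ref{radii} applies at every step.

Let $x_k=r(E_k)$ and $m=N$ in the first case, and let $x_k=R(E_k)$ and $m=n$ in the second. In both cases $x_k$ is nonincreasing. As long as $x_k>0$, we have $x_{k+1}^m(1+mnh/x_k^2)\le x_k^m$. Now use the inequality
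\[
(1+a)^{-\beta}\le1-\beta a+\tfrac12\beta(\beta+1)a^2\qquad(a\ge0)
\]
with $\beta=2/m$. It gives
\[
x_{k+1}^2\le x_k^2-2nh+\frac{(m+2)n^2h^2}{x_k^2}.
\]
Hence, for $j\le k$,
\[
x_k^2\le\max\Bigl\{x_j^2-\bigl(2n-(m+2)n^2\sqrt h\bigr)(k-j)h,\ \sqrt h\Bigr\},
\]
which implies \eqref{lim}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
By Proposition \ref{limit},
\begin{equation}\label{vol}
\limsup_{h\to0}|E^h(t)|\le|W|\,(r^2-2nt)_+^{N/2}.
\end{equation}
If $E_t\ne\emptyset$, Proposition \ref{CMP} shows that $E^h(t)$ contains a fixed ball for all small $h$. Then \eqref{vol} forces $t<r^2/2n$. This proves the first inequality in \eqref{A1}.

By translation invariance each $E_t$ is open, and so is $\{u>t\}$. Fix a sequence $h_j\to0$. Proposition \ref{CMP} and the monotonicity of the scheme in time show that almost every point of $\{u>t\}$ lies in $E^{h_j}(t)$ for all large $j$. Fatou's lemma and \eqref{vol} give the second inequality in \eqref{A1}. Integrating it against $pt^{p-1}dt$ gives \eqref{A2}. For $E=\Int(rW)$ we have $u=(r^2-(\phi^\circ)^2)_+/2n$, and equality holds.

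Now let $n\ge2$ and $T:=\Text(E)=r^2/2n$. Given $t<T$, there are times $t'>t$ arbitrarily close to $T$ with $E_{t'}\ne\emptyset$. For these, the left side of \eqref{lim} stays bounded away from zero. Hence
\begin{equation}\label{low}
\underline R(t):=\liminf_jR(E^{h_j}(t))\ge\liminf_jr(E^{h_j}(t))\ge\sqrt{2n(T-t)} .
\end{equation}
Summing \eqref{s1} over all steps and using Fatou's lemma, we obtain
\[
|E|\ge nP(W)\int_0^T\underline R(t)^{n-1}dt\ge nP(W)\int_0^T\bigl(2n(T-t)\bigr)^{\frac{n-1}2}dt=|W|r^N=|E|.
\]
Since $n\ge2$, it follows that $\underline R(t)=\sqrt{2n(T-t)}\le r$ for a.e.\ $t\in(0,T)$.

Choose such times tending to $0$, and for each of them a suitable large $j$. By \eqref{low} and the definition of $P^*$, we get bounded open sets $G_i$ with
\[
|E\setminus G_i|\to0,\qquad\limsup_iP(G_i)\le P(W)r^n .
\]
After intersecting them with a fixed convex set containing $E$, we may assume that they converge in $L^1$. The limit $G$ contains $E$ up to a null set, and $P(G)\le P(W)r^n$. By Wulff's inequality, $|G|\le|W|r^N=|E|$. So $G=E$ up to a null set, and equality holds in Wulff's inequality. Thus $E$ is a translate of $rW$ up to a null set.
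\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
Let $\Omega^*$ be a hull given by Lemma \ref{hull}. Theorem \ref{thmA} and Wulff's inequality give
\begin{equation}\label{chain}
2n\,\Text(\Omega)\le2n\,\Text(\Omega^*)\le r(\Omega^*)^2\le R(\Omega^*)^2\le R^2 .
\end{equation}
This proves \eqref{B1}, and equality for $\Int(RW)$ was noted above.

If equality holds in \eqref{B1}, then $P(\Omega^*)=P(\Omega)$. So $\Omega$ is itself a hull, and we may take $\Omega^*=\Omega$ in \eqref{chain}. Then $r(\Omega)=R$, which is the equality case of Wulff's inequality.

Finally, put $\eta=1-2n\Text(\Omega)/R^2$. By \eqref{chain}, the isoperimetric deficit of $\Omega^*$ satisfies
\[
\Bigl(\frac{R(\Omega^*)}{r(\Omega^*)}\Bigr)^n-1\le(1-\eta)^{-n/2}-1 .
\]
Figalli, Maggi and Pratelli \cite{FMP10} proved that the left side of \eqref{B2} is at most a dimensional constant times the square root of this deficit. This gives \eqref{B2} for $\eta\le1/2$. For $\eta>1/2$ it is trivial, since the left side is at most $2$.
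\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
Let $\eps>0$. By the definition of $P^*$ and Lemma \ref{hull}, there is an outward minimizing set $E\supset K$ with $R(E)\le R(K)+\eps$. By Theorem \ref{thmA},
\[
2n\,\Text(K)\le r(E)^2\le R(E)^2 .
\]
By Propositions \ref{CMP} and \ref{limit},
\[
R(K_t)^2\le\limsup_{h\to0}R(E^h(t))^2\le\bigl(R(E)^2-2nt\bigr)_+ .
\]
Letting $\eps\to0$ proves the bound for $\Text(K)$ and \eqref{C1}. Integrating \eqref{C1} in $t$ gives the last inequality. The equality statement follows from the explicit Wulff solutions.
\end{proof}

\subsection{Some remarks and problems}

\begin{remark}
The equality cases in Theorems \ref{thmA} and \ref{thmB} concern the flow of an open set. We have not characterized the compact sets with $\Text(K)=R(K)^2/2n$. They include every compact $K$ with $\partial W\subset K\subset W$.
\end{remark}

\begin{remark}
The following questions are not addressed by our proofs.
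\begin{enumerate}
\item Which sets maximize the extinction time when the mobility is a norm that is not a multiple of $\phi$? In that case Wulff shapes need not shrink self-similarly.
\item For mean convex sets that are not outward minimizing, does \eqref{C1} hold with $P$ in place of $P^*$? The natural route is Minkowski's inequality with the full perimeter. For the Euclidean norm this was recently proved when $n=2$ and is open when $n\ge3$; see \cite{FM26,LL26}.
\item Is there a stability estimate for the volume bound in \eqref{A1} when $n\ge2$?
\end{enumerate}
\end{remark}

\begin{thebibliography}{AGHLV22}
\bibitem[AFM22]{AFM22} V. Agostiniani, M. Fogagnolo and L. Mazzieri, \emph{Minkowski inequalities via nonlinear potential theory}, Arch. Ration. Mech. Anal. 244 (2022).
\bibitem[Akm26]{Akm26} M. Akman, \emph{Brunn--Minkowski inequality for $p$-capacity of compact sets}, arXiv:2610.28421.
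\bibitem[AGHLV22]{AGHLV22} M. Akman, J. Gong, J. Hineman, J. Lewis and A. Vogel, \emph{The Brunn--Minkowski inequality and a Minkowski problem for nonlinear capacity}, Mem. Amer. Math. Soc. 275 (2022).
\bibitem[ATW93]{ATW93} F. Almgren, J. E. Taylor and L. Wang, \emph{Curvature-driven flows: a variational approach}, SIAM J. Control Optim. 31 (1993).
\bibitem[AGS08]{AGS08} L. Ambrosio, N. Gigli and G. Savar\'e, \emph{Gradient flows in metric spaces and in the space of probability measures}, 2nd ed., Birkh\"auser, 2008.
\bibitem[AG89]{AG89} S. Angenent and M. E. Gurtin, \emph{Multiphase thermomechanics with interfacial structure 2}, Arch. Ration. Mech. Anal. 108 (1989).
\bibitem[Bor83]{Bor83} C. Borell, \emph{Capacitary inequalities of the Brunn--Minkowski type}, Math. Ann. 263 (1983).
\bibitem[BCNT07]{BCNT07} B. Brandolini, M. Cicalese, C. Nitsch and C. Trombetti, \emph{A sharp estimate of the extinction time for the mean curvature flow}, Rend. Lincei Mat. Appl. 18 (2007).
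\bibitem[Cha04]{Cha04} A. Chambolle, \emph{An algorithm for mean curvature motion}, Interfaces Free Bound. 6 (2004).
\bibitem[CMNP19]{CMNP19} A. Chambolle, M. Morini, M. Novaga and M. Ponsiglione, \emph{Existence and uniqueness for anisotropic and crystalline mean curvature flows}, J. Amer. Math. Soc. 32 (2019).
\bibitem[CMP17]{CMP17} A. Chambolle, M. Morini and M. Ponsiglione, \emph{Existence and uniqueness for a crystalline mean curvature flow}, Comm. Pure Appl. Math. 70 (2017).
\bibitem[CN22]{CN22} A. Chambolle and M. Novaga, \emph{Anisotropic and crystalline mean curvature flow of mean-convex sets}, Ann. Sc. Norm. Super. Pisa Cl. Sci. 23 (2022).
\bibitem[CGG91]{CGG91} Y.-G. Chen, Y. Giga and S. Goto, \emph{Uniqueness and existence of viscosity solutions of generalized mean curvature flow equations}, J. Differential Geom. 33 (1991).
\bibitem[CDPY26]{CDPY26} B. Choi, W. Du, S. C. Park and J. Youn, \emph{Sharp dynamical isoperimetric principle for mean curvature flow}, arXiv preprint, October 2026.
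\bibitem[CS03]{CS03} A. Colesanti and P. Salani, \emph{The Brunn--Minkowski inequality for $p$-capacity of convex bodies}, Math. Ann. 327 (2003).
\bibitem[DGX23]{DGX23} F. Della Pietra, N. Gavitone and C. Xia, \emph{Motion of level sets by inverse anisotropic mean curvature}, Comm. Anal. Geom. 31 (2023).
\bibitem[DL20]{DL20} G. De Philippis and T. Laux, \emph{Implicit time discretization for the mean curvature flow of mean convex sets}, Ann. Sc. Norm. Super. Pisa Cl. Sci. 21 (2020).
\bibitem[ES91]{ES91} L. C. Evans and J. Spruck, \emph{Motion of level sets by mean curvature I}, J. Differential Geom. 33 (1991).
\bibitem[ES92]{ES92} L. C. Evans and J. Spruck, \emph{Motion of level sets by mean curvature III}, J. Geom. Anal. 2 (1992).
\bibitem[FMP10]{FMP10} A. Figalli, F. Maggi and A. Pratelli, \emph{A mass transportation approach to quantitative isoperimetric inequalities}, Invent. Math. 182 (2010).
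\bibitem[FM26]{FM26} M. Fogagnolo and L. Mazzieri, \emph{A sharp total mean curvature inequality in $\R^3$}, arXiv:2612.06586.
\bibitem[FM91]{FM91} I. Fonseca and S. M\"uller, \emph{A uniqueness proof for the Wulff theorem}, Proc. Roy. Soc. Edinburgh Sect. A 119 (1991).
\bibitem[GP18]{GP18} Y. Giga and N. Po\v z\'ar, \emph{Approximation of general facets by regular facets with respect to anisotropic total variation energies and its application to crystalline mean curvature flow}, Comm. Pure Appl. Math. 71 (2018).
\bibitem[GY93]{GY93} Y. Giga and K. Yama-uchi, \emph{On a lower bound for the extinction time of surfaces moved by mean curvature}, Calc. Var. Partial Differential Equations 1 (1993).
\bibitem[HKM93]{HKM93} J. Heinonen, T. Kilpel\"ainen and O. Martio, \emph{Nonlinear potential theory of degenerate elliptic equations}, Oxford University Press, 1993.
\bibitem[KV86]{KV86} S. Kichenassamy and L. V\'eron, \emph{Singular solutions of the $p$-Laplace equation}, Math. Ann. 275 (1986).
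\bibitem[LL26]{LL26} J. Li and X. Li, \emph{Minkowski inequality for surfaces}, arXiv:2612.06212.
\bibitem[LS95]{LS95} S. Luckhaus and T. Sturzenhecker, \emph{Implicit time discretization for the mean curvature flow equation}, Calc. Var. Partial Differential Equations 3 (1995).
\bibitem[Mag12]{Mag12} F. Maggi, \emph{Sets of finite perimeter and geometric variational problems}, Cambridge University Press, 2012.
\bibitem[Tay78]{Tay78} J. E. Taylor, \emph{Crystalline variational problems}, Bull. Amer. Math. Soc. 84 (1978).
\bibitem[Tay91]{Tay91} J. E. Taylor, \emph{Constructions and conjectures in crystalline nondifferential geometry}, in Differential geometry, Pitman Monogr. Surveys Pure Appl. Math. 52, 1991.
\bibitem[Tol84]{Tol84} P. Tolksdorf, \emph{Regularity for a more general class of quasilinear elliptic equations}, J. Differential Equations 51 (1984).
\bibitem[XY22]{XY22} C. Xia and J. Yin, \emph{The anisotropic $p$-capacity and the anisotropic Minkowski inequality}, Sci. China Math. 65 (2022).
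\end{thebibliography}

\end{document}
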